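\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\spn}{span}

\title{The conjecture of Bukh, van Hintum and Keevash on additive bases in every characteristic and every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let \(S\) be a basis of \(\F^n\) and suppose that \(S+S\subseteq A+B\). For \(\F=\R\), Xu proved the conjecture of Bukh, van Hintum and Keevash that \(|A|\le n-t\) forces \(|B|\ge n+\binom{t+1}{2}\), and hence that \(|A|+|B|\ge 2n\). Bukh, van Hintum and Keevash also asked about finite fields, where they expected \(2n\) in odd characteristic and \(2n-2\) in characteristic \(2\).

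We extend Xu's theorem to every field of characteristic other than \(2\) and \(3\). In characteristic \(3\) it fails exactly when \(n\ge3\) and \(t\le1\), and then by exactly one. In characteristic \(2\) the minimum of \(|A|+|B|\) is \(2n-4\) for all \(n\ge7\), and the sharp bound on \(|B|\) is \(n+\binom t2-2\) for \(t_0\le t\le n-4\), where \(t_0\) is an absolute constant. We also prove a version for \(k\)-fold sums. It shows that, for every \(k\ge2\) and all large \(n\), some set of integers has a rational \(k\)-basis of size \(n\) but no integer \(k\)-basis of size less than \(2n\).
\end{abstract}

\section{Introduction}
A set \(B\) is a \emph{\(k\)-basis} for a set \(A\) if \(A\) is contained in the \(k\)-fold sumset \(kB\). The study of smallest bases of finite sets goes back to Erd\H{o}s and Newman~\cite{EN}. Following questions of Ruzsa, Bukh, van Hintum and Keevash~\cite{BHK} compared rational bases with integer ones. Let \(f_k(n)\) be the least \(m\) such that every set of integers with a rational \(k\)-basis of size at most \(n\) has an integer \(k\)-basis of size at most \(m\). They proved~\cite[Theorems~1 and~2]{BHK} that for all \(k,n\ge2\),
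\begin{equation}\label{eq:BHK}
2n-k^4n^{1-1/k}\le f_k(n)\le 2n,
\end{equation}
and expressed the belief that the upper bound is tight.

For \(k=2\) they reduced this to the following conjecture: if \(S\) is the standard basis of \(\Q^n\) and \(S+S\subseteq A+B\), then \(|A|+|B|\ge2n\). They also proposed the refinement that \(|A|=n-t\) forces \(|B|\ge n+\binom{t+1}2\). Over finite fields they expected essentially the same answer, with \(2n\) replaced by \(2n-2\) in characteristic \(2\). Recently, Xu~\cite{Xu} proved the conjecture and its refinement over \(\R\), so that \(f_2(n)=2n\). That proof works in \(\R^n/2\Z^n\), and covers neither positive characteristic nor \(k\ge3\).

Our first result solves the refined problem over every field of characteristic different from \(2\).

\begin{theorem}\label{thm:odd}
Let \(\F\) be a field of characteristic different from \(2\), let \(S\) be a basis of \(\F^n\), and let \(A,B\subseteq\F^n\) satisfy \(S+S\subseteq A+B\). If \(0\le t\le n-1\) and \(|A|\le n-t\), then
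\[
|B|\ge
\begin{cases}
n+\binom{t+1}2-1&\text{if }\operatorname{char}\F=3,\ n\ge3\text{ and }t\le1,\\[2pt]
n+\binom{t+1}2&\text{otherwise.}
\end{cases}
\]
\end{theorem}

This is sharp for all \(\F\), \(n\) and \(t\). Write \(S=\{e_1,\dots,e_n\}\). The second bound is attained by the example in~\cite{Xu}, namely \(A=\{e_1,\dots,e_{n-t}\}\) and \(B=S\cup\{e_i+e_j-e_1:n-t<i\le j\le n\}\). In characteristic \(3\), where \(2e_i=-e_i\), the sets
\[
A=\{e_1,\,-e_2-e_3,\,e_4,\dots,e_n\},\qquad B=\{e_2+e_3-e_1,\,e_2,\dots,e_n\}
\]
attain the first bound for \(t=1\), and exchanging them gives \(t=0\). Thus the expected bound \(2n\) is false in characteristic \(3\). The expected bound in characteristic \(2\) is false as well.

\begin{theorem}\label{thm:two}
Let \(\F\) be a field of characteristic \(2\), let \(S\) be a basis of \(\F^n\), and let \(A,B\subseteq\F^n\) satisfy \(S+S\subseteq A+B\).
\begin{enumerate}[(i)]
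\item We have \(|A|+|B|\ge2n-4\).
\item There is an absolute constant \(t_0\) such that if \(t\ge t_0\) and \(|A|\le n-t\), then \(|B|\ge n+\binom t2-2\).
\end{enumerate}
\end{theorem}

Part (i) is sharp for every \(n\ge7\), as shown by
\[
A=\{e_1+e_2+e_3,\,e_4,\dots,e_n\},\qquad B=\{e_1,e_2,e_3,\,e_4+e_5+e_6,\,e_7,\dots,e_n\}.
\]
Part (ii) is sharp whenever \(t\le n-4\), as shown by \(A=\{e_1,\dots,e_{n-t}\}\) and
\[
B=\{e_1+e_2+e_3,\,e_4,\dots,e_n\}\cup\{e_1+e_i+e_j:n-t<i<j\le n\}.
\]
For the finitely many \(t<t_0\), part (i) in general determines the least \(|B|\) only up to an additive constant.

Our last theorem treats sums of any order.

\begin{theorem}\label{thm:order}
For every \(k\ge2\) there is \(n_0(k)\) such that the following holds for \(n\ge n_0(k)\). If \(S\) is a basis of a linear hyperplane \(H\subseteq\R^{n+1}\), and \(B\subseteq\R^{n+1}\setminus H\) satisfies \(kS\subseteq kB\), then \(|B|\ge2n\).
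\end{theorem}

For \(k=2\), applying this to \((A\times\{1\})\cup(B\times\{-1\})\) recovers the bound \(|A|+|B|\ge2n\) for large \(n\). For general \(k\), it removes the error term from \eqref{eq:BHK}.

\begin{cor}\label{cor:bases}
For every \(k\ge2\) and \(n\ge n_0(k)\), we have \(f_k(n)=2n\).
\end{cor}

We do not optimize \(n_0(k)\), but it must tend to infinity with \(k\). Indeed, we show at the end of Section~\ref{sec:order} that \(f_k(n)\le n+3\) when \(k\) is large in terms of \(n\).

The representation graph used below, and the idea of finding a forest in it, are due to Xu~\cite{Xu}. Counting modulo the span of one summand comes from~\cite{BHK}.

\section{Proof of Theorem~\ref{thm:odd}}
We first fix conventions for this section and the next. We may assume that \(A,B\) are finite and that \(S\) is the standard basis. In characteristic \(p\) we may assume that \(\F=\F_p\), by applying in each coordinate an \(\F_p\)-linear map \(\F\to\F_p\) that fixes \(1\). For \(I\subseteq[n]\) put \(D_I=\{e_i+e_j:i,j\in I,\ i\ne j\}\), and put \(D_n=D_{[n]}\).

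Given a set \(D\subseteq A+B\), its \emph{representation graph} \(G\) has a copy of \(A\) as its left vertices and a disjoint copy of \(B\) as its right vertices. For each element of \(D\) we choose one representation \(a+b\) and include the edge \(ab\), \emph{labelled} by that element. We abbreviate the label \(e_i+e_j\) to \(ij\). Put
\[
W=\spn(A-A),\qquad s=n-\dim W\ge n-|A|+1,
\]
and use a bar for images modulo \(W\). We shall repeatedly use that
\begin{equation}\label{eq:coset}
\text{labels of edges with the same right end are congruent modulo }W.
\end{equation}
To \emph{shift} a set of vertices is to add some vector \(v\) to its left vertices and \(-v\) to its right vertices. This preserves the labels inside the set. Finally, if \(w_j\ne0\), then the images of the \(e_i\) with \(i\ne j\) form a basis of \(\F^n/\langle w\rangle\). So taking the quotient by \(w\) gives an instance in dimension \(n-1\), for which only the labels not involving \(j\) are needed.

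\subsection{Characteristic different from \(2\) and \(3\)}
Let \(G\) be the representation graph of \(S+S\). Since \(s\ge t+1\), there is a set \(T\) of \(t+1\) indices such that the \(\bar e_i\) with \(i\in T\) are linearly independent. Say \(1\in T\).

\begin{claim}
The edges \(ij\) with \(i,j\in T\), together with the edges \(1j\) and \(jj\) with \(j\notin T\), form a forest.
\end{claim}
\begin{poc}
The alternating sum of the labels around a cycle is zero. For \(j\notin T\), its \(j\)-th coordinate is \(\alpha+2\beta\), where \(\alpha,\beta\in\{0,\pm1\}\) are the coefficients of \(1j\) and \(jj\). As the characteristic is not \(2\) or \(3\), this forces \(\alpha=\beta=0\). So a cycle can use only edges \(ij\) with \(i,j\in T\). But these have distinct right ends by \eqref{eq:coset}.
\end{poc}

Hence \(|A|+|B|\ge\binom{t+2}2+2(n-t-1)+1\), and \(|A|\le n-t\) gives \(|B|\ge n+\binom{t+1}2\).

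\subsection{Characteristic \(3\)}
We shall lift the problem to \(\R^n\) and apply the following lemma on sums of distinct basis vectors.

\begin{lemma}\label{lem:restricted}
Let \(n\ge2\), and let \(A,B\subseteq\R^n\) be finite sets with \(D_n\subseteq A+B\). Suppose that all elements of \(A\) have the same coordinate sum. Then \(|A|+|B|\ge2n-2\). If \(s\ge3\), then
\(
|A|+|B|\ge2n-2+\binom{s-2}2,
\)
and equality implies that the set \(\bar S\) is linearly independent.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:restricted}]
We use induction on \(n\), the case \(n=2\) being trivial. The first assertion follows from the second. Indeed, after discarding unused elements, the coordinate sum is also constant on \(B\). If \(|A|+|B|\le2n-3\), we may then assume by symmetry that \(|A|\le n-2\), so that \(s\ge3\).

So let \(s\ge3\). For \(2\le|I|<n\), let \(G_I\) be the subgraph formed by the edges with labels in \(D_I\), and let \(\rho(I)\) be its number of vertices minus its number of components. Shift each component so that it contains the left vertex \(0\). This gives an instance in \(\R^I\) with at most \(\rho(I)+1\) vertices, so by induction
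\begin{equation}\label{eq:rank}
\rho(I)\ge2|I|-3.
\end{equation}

The coordinate sum vanishes on \(W\), so \(P=\operatorname{conv}\bar S\) is a polytope of dimension \(s-1\). The \emph{class} of \(x\in\bar S\) is \(\{i:\bar e_i=x\}\). Let \(x\) be a vertex of \(P\). On each edge of \(P\) at \(x\), take the point \(y\in\bar S\setminus\{x\}\) nearest to \(x\), and call it a \emph{successor} of \(x\). There are at least \(s-1\) successors. Each of the points \(2x\) and \(x+y\) is a sum of two elements of \(\bar S\) in only one way, up to order.

\medskip\noindent\textbf{Case 1.} \emph{Some vertex \(x\) of \(P\) has a class \(I\) with \(|I|\ge2\).}
Here \(|I|\le n-2\), since \(|\bar S|\ge3\). Take the quotient by \(Z=\spn\{e_i-e_{i'}:i,i'\in I\}\subseteq W\). This lowers \(n\) by \(|I|-1\) and changes neither \(s\) nor \(\bar S\), so it suffices to save \(2|I|-2\) vertices.

By \eqref{eq:coset}, the right vertices of \(G_I\) carry only labels in \(D_I\), so they can be deleted. The left vertices in each component of \(G_I\) are identified. This saves at least \(\rho(I)\ge2|I|-3\) vertices. Now let \(J\) be the class of a successor of \(x\), and let \(b\) be the right end of an edge \(ij\) with \(i\in I\) and \(j\in J\). All labels at \(b\) have this form. If for every \(j\in J\) some edge \(ij\) with \(i\in I\) avoids \(b\), then \(b\) can be deleted too, and we are done. Otherwise, for some \(j\in J\), the right vertices of \(G_{I\cup\{j\}}\) are \(b\) and those of \(G_I\). The left vertices in each component of \(G_{I\cup\{j\}}\) are again congruent modulo \(Z\). Keeping \(b\), we save at least \(\rho(I\cup\{j\})-1\ge2|I|-2\) vertices, by \eqref{eq:rank}.

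\medskip\noindent\textbf{Case 2.} \emph{Every vertex of \(P\) has a class of size one.}
If \(\bar S\) is independent, then \(s=n\), so \(|A|=1\) and \(|A|+|B|\ge1+\binom n2=2n-2+\binom{n-2}2\). Otherwise some vertex \(x=\bar e_j\) lies in the span of the other points of \(\bar S\), because either the vertices are dependent or some other point is a convex combination of them. Hence some \(w\in A-A\) has \(w_j\ne0\). The quotient by \(w\) keeps \(s\) and identifies two left vertices. For each successor \(y\), all labels with image \(x+y\) involve \(j\), so their right ends can be deleted. We have lowered \(n\) by one and saved at least \(s\ge3\) vertices, so the inequality holds strictly.
\end{proof}

We now prove by induction on \(n\) that, over \(\F_3\), if \(t\ge1\) and \(|A|\le n-t\), then
\begin{equation}\label{eq:three}
|A|+|B|\ge 2n-1\quad\text{for }t=1,\qquad |A|+|B|\ge2n+\binom t2\quad\text{for }t\ge2.
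\end{equation}
This gives the theorem for \(n\ge3\), where the case \(t=0\) follows from the first inequality with \(A\) and \(B\) exchanged. For \(n\le2\) the theorem follows from \(|A||B|\ge\binom{n+1}2\).

Suppose that some coordinate \(j\) is nonconstant on \(A\) and takes all three values on \(A\cup(-B)\). Divide the vertices into three parts according to this value. Every edge whose label does not involve \(j\) lies inside a part, and at least two parts contain left vertices. Discard any part with no left vertex, and shift the others so that each contains the left vertex \(0\). The resulting instance in \(\F_3^{n-1}\) has lost at least two vertices, including a left one, so \eqref{eq:three} follows by induction.

Otherwise, after a shift, each coordinate either vanishes on \(A\) or takes only the values \(0,1\) on \(A\cup(-B)\). Lift all entries to \(\{0,\pm1\}\subseteq\R\). Every lifted sum \(a+b\) then has entries in \(\{0,\pm1\}\). So the edge \(ij\) has real label \(e_i+e_j\) for \(i\ne j\), and the diagonal edge \(jj\) has real label \(-e_j\).

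Delete the diagonal edges. The remaining graph consists of \(\kappa\) components containing left vertices and \(\lambda\) isolated right vertices. Let \(\sigma\) denote the coordinate sum. We have \(\sigma(a)+\sigma(b)=2\) for all left and right vertices \(a,b\) of one component, so every diagonal edge joins two different components. Discard the isolated right vertices, and shift the other components so that each contains the left vertex \(0\). Let \(W\) and \(s\) now refer to this real instance. It has at most \(|A|-\kappa+1\) left vertices, so \(s\ge t+\kappa\), and Lemma~\ref{lem:restricted} gives
\begin{equation}\label{eq:lift}
|A|+|B|\ge2n-3+\kappa+\lambda+\binom{s-2}2.
\end{equation}

If \(\kappa=1\), then all diagonal edges end at isolated right vertices, so \(\lambda\ge s\ge t+1\) by \eqref{eq:coset}. Then \eqref{eq:lift} gives \(|A|+|B|\ge2n+\binom t2\).

If \(\kappa\ge2\), then \eqref{eq:lift} gives \(|A|+|B|\ge2n-1+\binom t2\), and it remains to exclude equality for \(t\ge2\). Equality requires that \(\kappa=2\), \(\lambda=0\), and that \(\bar S\) is an independent set of size \(s\ge4\). Before the shifts, choose left vertices \(a_0,a_1\) in the two components, with \(\sigma(a_0)\le\sigma(a_1)\). Since diagonal labels have coordinate sum \(-1\), every diagonal edge has its left end in the component of \(a_0\) and its right end in that of \(a_1\). The right end also lies on some edge \(kl\) with \(k\neq l\). Hence for every \(j\) there are \(k,l\) such that
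\[
\bar a_1-\bar a_0=\bar e_j+\bar e_k+\bar e_l.
\]
In the basis \(\bar S\), this vector therefore has every coefficient at least \(1\) and coefficient sum \(3\), contradicting \(s\ge4\). This completes the proof.

\section{Proof of Theorem~\ref{thm:two}}
We work over \(\F_2\). The \emph{weight} of a vector is its number of nonzero coordinates.

\subsection{Proof of part (i)}
Take a counterexample with \(n\) minimal, and let \(G\) be the representation graph of \(S+S\). It has \(\binom n2+1\) edges and at most \(2n-5\) vertices. So \(n\ge4\) and \(\binom n2+1\le(n-2)(n-3)\), which forces \(n\ge8\). Moreover,
\begin{equation}\label{eq:noroot}
e_i+e_j\notin(A+A)\cap(B+B)\qquad\text{for }i\ne j,
\end{equation}
as otherwise the quotient by \(e_i+e_j\) is a smaller counterexample. Define \(\delta\) and \(\psi\) by
\[
4\delta=\frac{(n-1)(n-3)}{n-6}=n+2+\frac{15}{n-6},\qquad \psi(v)=\frac{(n+1)^2}4+\delta(v-n-1).
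\]
Then \(\psi(2n-5)=\binom n2+1>(n+1)^2/4\). Write \(e(U)\) for the number of edges inside a vertex set \(U\). The whole vertex set satisfies \(|U|\ge n+2\) and \(e(U)\ge\psi(|U|)\). Choose a minimal set \(U\) with these two properties. Then
\begin{equation}\label{eq:proper}
e(Y)\le\psi(|Y|)\qquad\text{for all }Y\subsetneq U\text{ with }|Y|\ge1+\frac{15}{n-6}.
\end{equation}
For \(|Y|\ge n+2\) this is minimality. For \(y=|Y|\le n+1\) it follows from \(e(Y)\le y^2/4\) and
\(
4\psi(y)-y^2=(n+1-y)\bigl(y-1-\frac{15}{n-6}\bigr).
\)

From now on we work in \(G[U]\). Put \(\lambda=3\) if \(n\le17\), and \(\lambda=4\) otherwise. Applying \eqref{eq:proper} with \(|Y|=|U|-1\), we see that
\begin{equation}\label{eq:degree}
\text{every vertex has degree at least }\delta>2\lambda-3\ge\lambda.
\end{equation}

\begin{claim}
Each coordinate divides \(U\) into two parts, one of which has at most \(\lambda\) vertices.
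\end{claim}
\begin{poc}
Suppose that the smaller part has \(u\) vertices, where \(\lambda+1\le u\le n-3\). At most \(n-1\) edges join the two parts, since their labels involve the given coordinate. If \(n=8\), then \(|U|\le11\) and \(e(U)\le4+12+7<\psi(10)\), a contradiction. If \(n\ge9\), then the larger part has at least \(6\) vertices, so \eqref{eq:proper} applies to it. Thus \(\delta u\le u^2/4+n-1\), that is,
\[
n+2+\frac{15}{n-6}\le u+\frac{4(n-1)}u.
\]
The right-hand side is convex in \(u\). At \(u=n-3\) it equals \(n+1+\frac8{n-3}\). At \(u=\lambda+1\) it equals \(n+3\) if \(n\le17\), and \((4n+21)/5\) if \(n\ge18\). Each of these values is less than the left-hand side, a contradiction.
\end{poc}

After a shift, each set \(X_j=\{v\in U:v_j=1\}\) therefore has at most \(\lambda\) elements. For \(i\ne j\), a vertex \(v\in X_i\cap X_j\) has at most one neighbor outside \(X_i\cup X_j\), namely \(v+e_i+e_j\). So if an edge had both ends in \(X_i\cap X_j\), their degrees would sum to at most \(|X_i\cup X_j|+2\le2\lambda\), contrary to \eqref{eq:degree}. It follows that a vertex of weight at least \(4\) would be isolated, and a vertex of weight \(3\) would have degree at most \(3\). Hence all weights are at most \(2\).

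Suppose that the set \(U_2\) of vertices of weight \(2\) is nonempty. Every edge inside \(U_2\) lies inside some \(X_j\). A bipartite graph on \(m\le\lambda\) vertices has at most \(\theta m\) edges, where \(\theta=2/3\) for \(\lambda=3\) and \(\theta=1\) for \(\lambda=4\). Thus \(e(U_2)\le\theta\sum_j|X_j\cap U_2|=2\theta|U_2|\), and some vertex of \(U_2\) has at most \(\lfloor4\theta\rfloor=2\lambda-4\) neighbors in \(U_2\). Its only other possible neighbor is \(0\), which contradicts \eqref{eq:degree}.

A vertex of weight \(0\) would now have degree at most \(1\), so all vertices have weight \(1\). As \(|U|\ge n+2\), two basis vectors occur in both \(A\) and \(B\). This contradicts \eqref{eq:noroot} and proves part (i).

\subsection{Proof of part (ii)}
Put \(d=\dim W=n-s\). We show that if \(D_n\subseteq A+B\) and \(s\) exceeds an absolute constant, then
\begin{equation}\label{eq:large}
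|A|+|B|\ge2d+\binom s2.
\end{equation}
The right-hand side is \(2n-2s+\binom s2\), which is nondecreasing for \(s\ge2\). So \eqref{eq:large}, with \(s\ge t+1\) and \(|A|\le n-t\), gives part (ii).

Fix a large \(s\), and take a counterexample to \eqref{eq:large} with \(n\) minimal. Let \(G\) be the representation graph of \(D_n\). Let \(N\) be the set of coordinates that are nonconstant on \(A\), and put \(K=[n]\setminus N\). After a shift, \(A\subseteq\F_2^N\). A quotient by a nonzero \(w\in W\) keeps \(s\) and lowers \(d\) by one, so it cannot save two vertices. This has two consequences.
\begin{enumerate}[label=(P\arabic*)]
\item No nonzero \(w\in W\) is the sum of two different pairs of vertices, each pair lying on one side of \(G\).
\item If \(j\in N\), then the right end of an edge \(ij\) has degree at least \(2\). (Otherwise delete it, and take the quotient by some \(w\in A+A\) with \(w_j=1\).)
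\end{enumerate}

Put \(\nu=|N|\) and \(r=\nu-d=s-|K|\). Let \(B^*\) be the set of right ends of the edges with labels in \(D_N\). For \(l\in K\), let \(B_l\) be the set of right ends of the edges \(lj\) with \(j\in N\). By \eqref{eq:coset}, \(|B_l|\ge r\). The right end of any edge agrees with its label on \(K\). Hence these sets are disjoint, and the labels in \(D_K\) use \(\binom{|K|}2\) further vertices. Since \(\binom s2=\binom r2+r|K|+\binom{|K|}2\), the failure of \eqref{eq:large} gives
\begin{equation}\label{eq:core}
|A|+|B^*|+\sum_{l\in K}(|B_l|-r)\le2d+\binom r2-1.
\end{equation}
In particular \(N\ne\varnothing\).

\begin{claim}\label{claim:bounded}
The number \(\nu\) is bounded by an absolute constant.
\end{claim}
\begin{poc}
We first show that \(r=O(\sqrt\nu)\). Choose \(T\subseteq N\) of size \(r\) such that \(E=\{\bar e_i:i\in T\}\) is a basis of \(\F_2^N/W\). Call the sums of two distinct elements of \(E\) \emph{basic} cosets. Each vertex of \(B^*\) serves the labels of only one coset, and \(|B^*|\le\binom r2+2\nu\). So at most \(2\nu\) basic cosets are served by more than one vertex, and at most \(2\nu\) other cosets meet \(D_N\).

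Let \(T_1\) consist of those \(i\in T\) with \(\bar e_i=\bar e_{i'}\) for some \(i'\ne i\). For distinct \(i,j\in T_1\), the edges \(ij,i'j,ij',i'j'\) cannot all have the same right end, by (P1). Hence \(\binom{|T_1|}2\le2\nu\). Put \(Y=\{\bar e_j:j\in N\}\setminus E\). For distinct \(i,j\in T\setminus T_1\), the coset \(\bar e_i+\bar e_j\) contains a second label by (P2), so it belongs to \(Y+E\) or \(Y+Y\). Each set \(y+E\) contains at most three basic cosets. Thus
\[
\binom{r-|T_1|}2\le3|Y|+\binom{|Y|}2,
\]
and so \(|Y|\ge r-O(\sqrt\nu)\). On the other hand, any two of the sets \(y+E\) share at most two cosets. Taking \(u=\min\{|Y|,\lfloor r/2\rfloor\}\) of them and counting nonbasic cosets, we get \(u(r-3)-u(u-1)\le2\nu\). Together these give \(r=O(\sqrt\nu)\).

By \eqref{eq:core}, the graph on \(A\) and \(B^*\), whose labels are \(D_N\), has \(O(\nu)\) vertices. Partition them by repeatedly splitting a piece along a coordinate, whenever both resulting parts have more than \(\nu^{2/3}\) vertices. This ends with \(O(\nu^{1/3})\) pieces and \(O(\nu^{4/3})\) edges between pieces. Each piece \(P\) has a majority vector \(c_P\), from which at most \(\nu^{2/3}\) of its vertices differ in any given coordinate. As in part (i), a vertex differing from \(c_P\) in at least two coordinates has at most \(2\nu^{2/3}+1\) neighbors in \(P\). Hence all but \(O(\nu^{5/3})\) edges join a left vertex \(c_P+e_i\) to a right vertex \(c_P+e_j\), for some \(P\).

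Put \(I_P=\{i:c_P+e_i\in A\}\) and \(J_P=\{j:c_P+e_j\in B^*\}\), and let \(I\) and \(J\) be the unions of these sets over all pieces. By (P1), \(|I_P\cap J_{P'}|\le1\) for all \(P,P'\), so \(|I|+|J|\le\nu+O(\nu^{2/3})\). Therefore
\[
\binom\nu2\le|I||J|+O(\nu^{5/3})\le\frac{\nu^2}4+O(\nu^{5/3}),
\]
which bounds \(\nu\).
\end{poc}

By Claim~\ref{claim:bounded}, the right-hand side of \eqref{eq:core} is bounded, while \(|K|=s-r\) is large. So \(|B_l|=r\) for some \(l\in K\). Thus the \(\bar e_j\) with \(j\in N\) take exactly \(r\) values, which are independent. Let \(I_1,\dots,I_r\) be the corresponding classes of indices, with \(I_1\) the largest. The edges \(lj\) with \(j\in I_p\) share their right end, so \(A\) contains a translate \(A_p\) of \(\{e_j:j\in I_p\}\). Also \(W\) is spanned by the sets \(D_{I_p}\). Put \(d_p=|I_p|-1\). Then \(\sum_pd_p=d\), and \(d_p\ge1\) by the definition of \(N\).

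Write \(|A|=d+1+\xi\), where \(\xi\ge0\). Let \(B_0\) be the set of right ends of labels within classes. For \(p<q\), let \(1+\beta_{pq}\) be the number of right ends of labels between \(I_p\) and \(I_q\). By (P1), \(\beta_{pq}\ge1\). By \eqref{eq:coset} and \eqref{eq:core},
\begin{equation}\label{eq:goal}
\xi+|B_0|+\sum_{p<q}\beta_{pq}\le d-2.
\end{equation}

\begin{claim}\label{claim:classes}
We have \(\xi+|B_0|\ge d_1-1\), and \(d_1d_q\le\xi+\beta_{1q}(\beta_{1q}+1)\) for \(2\le q\le r\).
\end{claim}
\begin{poc}
Let \(\pi\) be the projection onto the coordinates in \(I_1\). Take a spanning star on each of \(A_2,\dots,A_r\). These \(d-d_1\) pairs have independent differences, so they form a forest, and \(\pi\) collapses each of them. Hence \(|\pi(A)|\le d_1+1+\xi\). We have \(D_{I_1}\subseteq\pi(A)+\pi(B_0)\), and after a shift \(\pi(A)\) contains every \(e_i\) with \(i\in I_1\). Introduce four new basis vectors \(g_1,\dots,g_4\). Add all four to \(\pi(B_0)\), and add \(g_1+g_2+g_3\) and \(g_4\) to \(\pi(A)\). Part (i) applies in dimension \(d_1+5\) and gives \(d_1+7+\xi+|B_0|\ge2d_1+6\), which is the first inequality.

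For the second, consider the subgraph formed by the labels between \(I_1\) and \(I_q\). Suppose that two right vertices \(b,b'\) have a common neighbor in it. By (P1) and the presence of \(A_1\) and \(A_q\), the sum \(b+b'\) is not in \(D_{I_1}\cup D_{I_q}\). So it has weight \(4\), and is a sum of two of these labels in only two ways. Thus \(b,b'\) have at most two common neighbors. Summing \(\deg a-1\le\binom{\deg a}2\) over left vertices \(a\), we see that a component \(C\) with \(x_C\) left and \(y_C\) right vertices has at most \(x_C+y_C(y_C-1)\) edges.

Forgetting the coordinates in \(I_1\cup I_q\) identifies the left vertices of each component, and maps \(A\) to a set of affine dimension \(d-d_1-d_q\). Hence \(\sum_C(x_C-1)\le\xi+d_1+d_q\). The function \(1+y(y-1)\) is superadditive on positive integers, and \(\sum_Cy_C=1+\beta_{1q}\). Therefore
\[
(d_1+1)(d_q+1)\le\xi+d_1+d_q+1+\beta_{1q}(\beta_{1q}+1),
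\]
as required.
\end{poc}

If \(\beta_{1q}\ge d_q\) for all \(q\ge2\), then the first inequality of Claim~\ref{claim:classes} contradicts \eqref{eq:goal}. Otherwise let \(u\ge1\) be the maximum of \(d_q-\beta_{1q}\). For the maximizing \(q\) we have \(d_1\ge u+\beta_{1q}\), so the second inequality gives \(\xi\ge ud_1\ge d_1+u^2-1\). With \(R=r-1\), we obtain
\[
\xi+\sum_{p<q}\beta_{pq}\ge(d_1+u^2-1)+(d-d_1-Ru)+\binom R2
=d-\frac54+\Bigl(u-\frac R2\Bigr)^2+\frac{(R-1)^2}4.
\]
This also contradicts \eqref{eq:goal}, and completes the proof.

\section{Proofs of Theorem~\ref{thm:order} and Corollary~\ref{cor:bases}}\label{sec:order}
Identify \(H\) with \(\R^n\) and \(S\) with its standard basis. We regard \(k\) as fixed and \(n\) as large, and may assume that \(|B|\le2n\). We first show that most of \(B\) projects onto \(S\) along a single direction.

\begin{lemma}\label{lem:line}
There is a one-dimensional subspace \(L\not\subseteq H\) such that \(|B\cap(e_i+L)|\ge2\) for at least \(0.9n\) indices \(i\).
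\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:line}]
Put \(\gamma=1/(100k4^k)\) and \(\eta=\gamma^k/100\), and let \(\varepsilon>0\) be sufficiently small in terms of \(k\). Call \(c\in\R^{n+1}\) \emph{popular} if \(|B\cap(c+S)|\ge\varepsilon n\). Popular vectors lie outside \(H\). Let \(\tau(i)\) be the set of popular \(c\) with \(c+e_i\in B\). Distinct translates of \(S\) share at most one point, so there are \(O(1)\) popular vectors, and
\begin{equation}\label{eq:types}
\sum_i|\tau(i)|\le2n+O(1).
\end{equation}
Call \((i_1,\dots,i_k)\in[n]^k\) \emph{regular} if there are \(c_h\in\tau(i_h)\) with \(c_1+\dots+c_k=0\).

\begin{claim}\label{claim:regular}
All but at most \(\eta n^k\) tuples are regular.
\end{claim}
\begin{poc}
For each \(k\)-set \(\alpha\subseteq[n]\), fix an ordered representation \(\sum_{i\in\alpha}e_i=b_1+\dots+b_k\) with terms in \(B\). Fix a position \(h\), and group together those \(\alpha\) whose representations agree outside this position. There are at most \((2n)^{k-1}\) groups. So at most \((k+2)2^{k-1}\varepsilon n^k\) sets lie in groups of size at most \((k+2)\varepsilon n\).

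Call two sets \(\alpha,\alpha'\) in one group \emph{far} if \(|\alpha\cap\alpha'|\le k-2\). Their \(h\)-th terms determine \(\alpha\setminus\alpha'\) and \(\alpha'\setminus\alpha\), so there are at most \(4n^2\cdot n^{k-2}\) ordered far pairs. Thus only \(O(n^{k-1})\) sets are far from more than \(\varepsilon n\) others.

Every remaining \(\alpha\) shares its group with at least \(k\varepsilon n\) sets of the form \((\alpha\setminus\{i\})\cup\{j\}\), and each of these gives \(b_h-e_i+e_j\in B\). Hence \(b_h=c_h+e_{i_h}\) for some popular \(c_h\) and some \(i_h\in\alpha\).

Suppose that this holds for every \(h\). If the \(i_h\) are distinct, then \(\sum c_h=0\), and all orderings of \(\alpha\) are regular. Only \(O(n^{k-1})\) sets have a repeated \(i_h\), since the \(c_h\) and \(i_h\) determine \(\alpha\). Altogether, at most \(k!\,k(k+2)2^{k-1}\varepsilon n^k+O(n^{k-1})\le\eta n^k\) tuples are irregular.
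\end{poc}

Put \(N=\{i:|\tau(i)|\le2\}\). By \eqref{eq:types}, \(|N|\ge n/4\).

\begin{claim}\label{claim:type}
Every \(Y\subseteq N\) with \(|Y|\ge n/100\) has a subset of size at least \(\gamma n\) on which \(\tau\) is constant and consists of two proportional vectors.
\end{claim}
\begin{poc}
By Claim~\ref{claim:regular}, at least half of the tuples from any set of size at least \(\gamma n\) are regular. Fix \(i_2,\dots,i_k\in Y\) such that at least half of all \(i_1\in Y\) give a regular tuple. There are at most \(2^{k-1}\) possible values of \(c_1\). So some \(c\) belongs to \(\tau(i)\) for all \(i\) in a set \(Y_1\subseteq Y\) with \(|Y_1|\ge2^{-k}|Y|\).

Since \(kc\ne0\), every regular tuple from \(Y_1\) uses some \(c_h\ne c\). By symmetry, a proportion at least \(1/(2k)\) of all tuples from \(Y_1\) are regular with a choice in which \(c_1\ne c\). The same averaging gives \(c'\ne c\) and \(Y_2\subseteq Y_1\), with \(|Y_2|\ge|Y_1|/(k2^k)\ge\gamma n\), such that \(\tau=\{c,c'\}\) on \(Y_2\). A regular tuple from \(Y_2\) gives \(jc+(k-j)c'=0\) for some \(0<j<k\).
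\end{poc}

Apply Claim~\ref{claim:type} to \(N\), obtaining a subset \(Y_0\), and let \(L\) be the span of its two vectors. If \(\tau(i)\cap L=\varnothing\), then every tuple in \(\{i\}\times Y_0^{k-1}\) is irregular. So there are at most \(\eta\gamma^{1-k}n\le n/100\) such \(i\). By Claim~\ref{claim:type} again, fewer than \(n/100\) indices \(i\in N\) have \(|\tau(i)\cap L|=1\). Hence all but at most \(n/50\) indices in \(N\) have \(|\tau(i)\cap L|=2\). Now \eqref{eq:types} shows that at most \(n/25+O(1)\) indices lie outside \(N\), and the lemma follows.
\end{proof}

Let \(\pi\) be the projection onto \(H\) along \(L\), and put \(X=\pi(B)\setminus S\). Then \(kS\subseteq k\pi(B)\), and \(|X|\le0.2n\) by Lemma~\ref{lem:line}.

\begin{claim}
\(S\subseteq\pi(B)\).
\end{claim}
\begin{poc}
Fix \(i\), and put \(Z=\spn(X\cup\{e_i\})\). The convex hull of the image of \(S\) in \(H/Z\) has at least \(\dim(H/Z)>n/2\) nonzero vertices, so one of them is the image of exactly one \(e_j\). Hence there is a linear functional \(\ell\), vanishing on \(Z\), with \(\ell(e_j)>\ell(e_l)\) for all \(l\ne j\) and \(\ell(e_j)>0\). Write \(e_i+(k-1)e_j\) as a sum of \(k\) elements of \(\pi(B)\). If one of them were in \(X\), then applying \(\ell\) would show that all the others equal \(e_j\). That element would then be \(e_i\notin X\). So all the terms lie in \(S\), and one of them is \(e_i\).
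\end{poc}

Choose \(b_i\in B\) with \(\pi(b_i)=e_i\), and put \(B'=B\setminus\{b_1,\dots,b_n\}\). With \(\sigma\) denoting the coordinate sum on \(H\), define
\[
\varphi(b)=\pi(b)+\bigl(1-\sigma(\pi(b))\bigr)e_1.
\]
Then \(\varphi(b_i)=e_i\) and \(\sigma(\varphi(b))=1\) for all \(b\). Applying \(\varphi\) to the \(k\) terms of a representation of an element of \(kS\) preserves their sum.

For each \(i\), represent \(ke_i\) as a sum of \(k\) elements of \(B\). At least one term lies in \(B'\), since otherwise all terms equal \(b_i\), whereas \(kb_i\notin H\). Let \(y_i\) be the sum of the \(\varphi\)-images of the terms in \(B'\). Then \(\sigma(y_i)>0\). Moreover, \(y_i\) is \(ke_i\) minus a sum of basis vectors, so all its coordinates other than the \(i\)-th are nonpositive. The matrix with rows \(y_1,\dots,y_n\) is therefore strictly diagonally dominant, and hence nonsingular. Its rows lie in the span of \(\varphi(B')\), so \(|B'|\ge n\). This proves Theorem~\ref{thm:order}.

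\begin{proof}[Proof of Corollary~\ref{cor:bases}]
By \eqref{eq:BHK}, only the lower bound is needed. We adapt the reduction to the vector model in~\cite{BHK}. Let \(M\) be the matrix whose rows are the elements of \(kS\subseteq\Z^n\). A \emph{pattern} is a nonnegative integer matrix \(R\) with rows indexed by \(kS\), with fewer than \(2n\) columns, and with all row sums equal to \(k\). There are finitely many patterns. For each, let \(V_R\) be the subspace of those \(c\in\Q^n\) for which \(Mc\) lies in the column space of \(R\). Whenever \(V_R=\Q^n\), fix a rational matrix \(\Phi_R\) with \(R\Phi_R=M\). Let \(q\) be a common denominator of all these matrices, and choose \(c\in q\Z^n\) outside every proper subspace \(V_R\).

The entries of \(\mathbf1+Mc\) form a set of integers with the rational \(k\)-basis \(\{c_i+1/k:i\in[n]\}\). If this set had an integer \(k\)-basis of size less than \(2n\), then \(Rx=\mathbf1+Mc\) for some pattern \(R\) and integer vector \(x\). Thus \(R(x-\frac1k\mathbf1)=Mc\), so \(V_R=\Q^n\). The vector \(g=x-\frac1k\mathbf1-\Phi_Rc\) satisfies \(Rg=0\), and its entries lie in \(\Z-\frac1k\), so none is zero. The rows of \((\Phi_R\mid g)\) then contradict Theorem~\ref{thm:order}.
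\end{proof}

Finally, we show that \(f_k(n)\le n+3\) for large \(k\). Let \(p_0,\dots,p_n\) be distinct odd primes with product \(P\), and let \(k\ge3(n+2)P\). Given rationals \(c_1,\dots,c_n\), put \(z_0=1\), \(z_i=\lfloor c_i\rfloor\) for \(i\ge1\), and \(w=-\sum_{i=0}^nz_i\). Every integer in \(k\{c_1,\dots,c_n\}\) has the form \(\sum_{i=0}^n\alpha_iz_i\), with nonnegative integers \(\alpha_i\) of sum at most \(2k\). Choose \(0\le u<P\) such that \(p_i\) divides \(\alpha_i+u\) for every \(i\). Then
\[
\sum_{i=0}^n\alpha_iz_i=uw+\sum_{i=0}^n\frac{\alpha_i+u}{p_i}\,(p_iz_i)
\]
is a sum of at most \((n+2)P+2k/3\le k\) terms from \(\{w,p_0z_0,\dots,p_nz_n\}\). Adjoining \(0\) gives an integer \(k\)-basis of size at most \(n+3\).

\end{document}
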